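\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\KL}{\mathrm{KL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\huge Sharp Minimax Rates for Noisy Matrix Completion\\
Under Sparse Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the estimation of an $n_1\times n_2$ matrix from about $m$ noisy entries, when the matrix is the product of a bounded dictionary with $r$ columns and a bounded factor with $k$ nonzero elements. We strengthen the minimax lower bound of Sambasivan and Haupt under their own noise assumption, and we prove matching upper bounds. For Gaussian noise this determines the minimax risk over their model class up to absolute constants, for all admissible dimensions, sparsity levels, sample sizes and noise levels. We do the same for the subclass in which the product obeys the same amplitude bound as the sparse factor. The effective number of parameters is $n_1r+k\log(ern_2/k)$, and the risk contains a term, caused by the missing entries, that persists without noise. On the full class this term exceeds the earlier bound by a factor of order at least $r$ when the noise level is comparable to the amplitude and at most half of the entries are sampled. We also give consequences for Laplace noise, one-bit observations and Poisson observations.
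\end{abstract}

\section{Introduction}
In matrix completion, a matrix is to be reconstructed from a random, and usually noisy, sample of its entries. This is possible only if the matrix is structured. Low rank is the best understood structure, with a developed theory for exact observations \cite{CT}, additive noise \cite{KLT,Klopp,CZ,FS} and quantized data \cite{DPBW}. Dictionary learning and subspace clustering lead to the finer \emph{sparse factor model}, in which the matrix is the product of an unknown dictionary and an unknown sparse matrix.

For this model, Soni et al.\ \cite{SJHG} bounded the error of penalized maximum likelihood estimators, and Sambasivan and Haupt \cite{SH} proved minimax lower bounds for a general class of noise distributions. Klopp et al.\ \cite{KLTZ} later treated a related model with a sparsity constraint on each column. Their bounds match for fully observed matrices with coefficients in a finite alphabet. For real coefficients and missing entries, the upper and lower bounds in these works differ by a logarithmic factor, and also by a factor that is unbounded as the noise level tends to zero. Here we close both gaps in the model of \cite{SH}. Neither of the earlier bounds gives the true rate in general, so both have to be improved.

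After fixing notation in Section \ref{sec:not}, we describe the problem in Section \ref{sec:prob}. Section \ref{sec:main} states two general theorems, specializes them to four noise models, and compares the results with earlier work. Section \ref{sec:concl} lists what remains open. All proofs are in the Appendix.

\subsection{Notations and Preliminaries}\label{sec:not}
We write $[n]=\{1,\dots,n\}$, and $\vee$ and $\wedge$ for the maximum and minimum. For a matrix $X$, the quantities $\|X\|_0$, $\|X\|_\infty$ and $\|X\|_F$ are the number of nonzero entries, the largest absolute entry and the Frobenius norm. A location $(i,j)$ is often abbreviated to $\omega$, and $\|X\|_\Omega^2=\sum_{\omega\in\Omega}X_\omega^2$. The standard basis vectors are $\mathbf e_j$, and $\mathbf 1$ is the vector of ones. Logarithms are natural unless a base is shown, and $\KL$ is the Kullback--Leibler divergence. A random variable $\xi$ is $\nu$-sub-Gaussian if $\EE e^{\lambda\xi}\le e^{\lambda^2\nu^2/2}$ for all real $\lambda$. The letter $C$ denotes absolute constants, $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means $x\lesssim y\lesssim x$.

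\section{Problem Statement}\label{sec:prob}
\subsection{Observation Model}
Throughout, the integer parameters satisfy
\begin{equation}\label{eq:range}
1\le r\le n_1\wedge n_2,\qquad r\le k\le rn_2,\qquad 1\le m\le N:=n_1n_2 .
\end{equation}
For $a>0$, the model class of \cite{SH} is
\[
\cX=\{DA:\ D\in\RR^{n_1\times r},\ A\in\RR^{r\times n_2},\ \|D\|_\infty\le1,\ \|A\|_\infty\le a,\ \|A\|_0\le k\}.
\]
Its members can have entries as large as $ra$. The theorems of \cite{SH} are stated for $\cX$, but the discussion there also supposes that the entries of the product are of order $a$. We therefore consider as well the classes
\[
\cX_b=\{X\in\cX:\ \|X\|_\infty\le b\},\qquad b>0 .
\]
The numbers $a$ and $b$ are called $\mathrm{A_{max}}$ and $\mathrm{X_{max}}$ in \cite{SH}.

Each location belongs to the sampling set $\cS$ independently with probability $p=m/N$. We observe $\cS$ and independent variables $Y_\omega\sim\PP_{X_\omega}$, $\omega\in\cS$. Here $(\PP_x)_{x\in I}$ is a known family of distributions, and the interval $I$ contains all entries of the matrices in the class at hand.

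Our lower bounds use the noise condition of \cite{SH}:
\begin{equation}\tag{L}\label{L}
\KL(\PP_x,\PP_y)\le \frac{(x-y)^2}{2\mu^2}\qquad(x,y\in I).
\end{equation}
We allow $\mu=0$, in which case \eqref{L} imposes nothing. Our upper bounds use a statistic $T$ whose mean $g(x)=\EE_xT(Y)$ satisfies, for some $\kappa\ge1$ and $\nu\ge0$ and all $x\le y$ in $I$,
\begin{equation}\tag{U}\label{U}
y-x\le g(y)-g(x)\le\kappa(y-x),\qquad T(Y)-g(x)\text{ is $\nu$-sub-Gaussian under }\PP_x .
\end{equation}

\subsection{The Minimax Risk}
The minimax per-element risk over a class $\cF$ is
\[
\cR^*(\cF)=\inf_{\hat X}\ \sup_{X\in\cF}\ \frac{\EE\|\hat X-X\|_F^2}{n_1n_2},
\]
where the expectation is over both the sampling set and the observations. Put $n_0=k\wedge n_2$ and $\Delta=n_0/n_2$. The main theorem of \cite{SH} states that, under \eqref{L} and for $n_1,n_2\ge2$ and $k\le N/2$,
\begin{equation}\label{eq:SH}
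\cR^*(\cX)\gtrsim\min\Big\{\Delta a^2,\ \mu^2\,\frac{n_1r+k}{m}\Big\}.
\end{equation}

\section{Main Results and Implications}\label{sec:main}
The rates are expressed through two effective dimensions, which coincide when $k\ge n_2$:
\[
d=n_1r+k\log\frac{ern_2}{k},\qquad d_0=n_1r+k\log\frac{ern_0}{k}.
\]
The following theorems hold on the whole range \eqref{eq:range}. Their lower bounds are proved in Appendix \ref{app:lower} and their upper bounds in Appendix \ref{app:upper}.

\begin{theorem}[\textbf{The full class}]\label{thm:full}
Define
\[
\Phi(\sigma)=\min\Big\{\frac{a^2rk}{n_2},\ \ \sigma a\sqrt{\frac{kd}{n_2m}},\ \ \frac{\sigma^2d}{m}\Big\},\qquad
\Psi=a^2r\min\Big\{\frac{k}{n_2},\ \frac{n_1r+k}{m}\Big\}.
\]
Under \eqref{L}, $\cR^*(\cX)\gtrsim\Phi(\mu)+(1-p)\Psi$. Under \eqref{U}, $\cR^*(\cX)\lesssim\Phi(\sqrt\kappa\,\nu)+(1-p)\Psi$.
\end{theorem}

\begin{theorem}[\textbf{Bounded products}]\label{thm:bdd}
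Define
\[
\Phi_b(\sigma)=\min\Big\{\Delta b^2,\ \frac{\sigma^2d}{m}\Big\},\qquad
\Psi_b=b^2\min\Big\{\Delta,\ \frac{d_0}{m}\Big\}.
\]
Under \eqref{L}, $\cR^*(\cX_b)\gtrsim\Phi_b(\mu)+(1-p)\Psi_b$ for every $b\le a$. Under \eqref{U}, $\cR^*(\cF)\lesssim\Phi_b(\nu)+(1-p)\Psi_b$ for every $b>0$ and every compact $\cF\subseteq\cX_b$, including $\cF=\cX_b$.
\end{theorem}

For $b>a$ we have $\cX_a\subseteq\cX_b$, so the lower bound of Theorem \ref{thm:bdd} holds with an extra factor $(a/b)^2$. The theorem thus covers the whole setting $b=\Theta(a)$ discussed in \cite{SH}. In both theorems the risk has two parts.
\begin{itemize}
\item \textbf{The cost of noise.} With many samples this is $\mu^2d/m$, so the parameter count in \eqref{eq:SH} must include the cost of locating the nonzero coefficients. On $\cX_b$ this rate applies until it reaches the risk of the zero estimator. On $\cX$ it applies for $m\ge m_1:=\mu^2dn_2/(a^2k)$, and there is an intermediate regime $m_1/r^2\le m\le m_1$ in which the decay is $m^{-1/2}$.
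\item \textbf{The cost of missing entries.} This part does not depend on the noise and vanishes only at $p=1$. If $\mu\le a$ and $p\le1/2$, then $(1-p)\Psi$ is at least $r/2$ times the right side of \eqref{eq:SH}.
\end{itemize}

We now turn to specific noise models. The corollaries are proved in Appendix \ref{app:cor}.

\subsection{Additive Gaussian Noise}
\begin{corollary}[\textbf{Minimax rate for Gaussian noise}]\label{cor:G}
Let $\PP_x=\mathcal N(x,\sigma^2)$ with $\sigma\ge0$, and let $b\le a$. Then
\[
\cR^*(\cX)\asymp\Phi(\sigma)+(1-p)\Psi,\qquad \cR^*(\cX_b)\asymp\Phi_b(\sigma)+(1-p)\Psi_b .
\]
In particular, if $k\ge n_2$ and $m\le n_1n_2/2$, then
\begin{equation}\label{eq:clean}
\cR^*(\cX_b)\asymp\min\Big\{b^2,\ (\sigma\vee b)^2\,\frac{n_1r+k\log(ern_2/k)}{m}\Big\}.
\end{equation}
\end{corollary}

Consequently, no lower bound that assumes only \eqref{L} can improve on ours by more than a constant factor, for any values of the parameters.

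The estimator of \cite{SJHG} has risk $O\big((\sigma^2+b^2)(n_1r+k)\log(n_1\vee n_2)/m\big)$. By \eqref{eq:clean}, the logarithm can be removed when $n_1\ge n_2$ or $k\asymp rn_2$. It is necessary when, for example, $r=n_1$ and $k=n_2=n_1^2$. The factor $\sigma^2+b^2$ is also necessary. It cannot be replaced by the factor $(\sigma\wedge b)^2$ familiar from the lower bounds of \cite{KLT,SH}.

The expression $d$ has a precedent in \cite{KLTZ}. For an unbounded dictionary and $s$ nonzeros per column, that paper proves a Gaussian lower bound of order $\sigma^2(n_1r+n_2s\log(er/s))/m$. It attains this rate when $p=1$ and the coefficients lie in a finite alphabet; see also \cite{GVZ}. For real coefficients its upper bound has an extra logarithm of the dimensions and the factor $\sigma^2+b^2$. We remove the logarithm by a covering estimate for normalized polynomial images (Lemma \ref{lem:poly}). Unlike the general bounds of \cite{ZK}, this estimate does not involve the ambient dimension.

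For bounded low-rank matrices and bounded noise, upper bounds without a logarithm were obtained in \cite{Klopp}. The intermediate regime of $\Phi$ resembles the rate for max-norm balls in \cite{CZ}. For those balls, bounds that become of order $1/m$ at low noise, up to a cubed logarithm, appear in \cite{FS}.

\subsection{Additive Laplace Noise}
For noise with density $(\tau/2)e^{-\tau|z|}$, both of our lower bounds hold with $\mu=1/\tau$. Truncating the observations gives a matching upper bound in two broad cases.

\begin{corollary}[\textbf{Minimax rate for Laplace noise}]\label{cor:Lap}
Let $b\le a$. Suppose either that $b\tau\le1$, or that $k\ge n_2$ and $p\le1/2$. Then
\[
\cR^*(\cX_b)\asymp\min\Big\{\Delta b^2,\ (b\vee\tau^{-1})^2\frac dm\Big\}.
\]
\end{corollary}

The corresponding comparison in \cite{SH} leaves a factor $\tau b\log(n_1\vee n_2)$.

\subsection{One-bit Observation Model}
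Here $Y_\omega$ is a Bernoulli variable with mean $F(X_\omega)$, where $F$ is a known distribution function with density $f$.

\begin{corollary}[\textbf{Minimax rate for one-bit observations}]\label{cor:bit}
Let $b\le a$, and suppose that $0<f_-\le f\le f_+$ and $F(1-F)\ge v>0$ on $[-b,b]$. Then
\[
\min\Big\{\Delta b^2,\ \frac{v}{f_+^2}\frac dm\Big\}\lesssim\cR^*(\cX_b)\lesssim\min\Big\{\Delta b^2,\ \frac1{f_-^2}\frac dm\Big\}.
\]
\end{corollary}

For a fixed link and a fixed $b$, the two sides agree up to a constant. In \cite{SH,SJHG} they agree up to a logarithm, and only for $k\ge n_2$ and large $m$.

\subsection{Poisson-distributed Observations}
For Poisson observations with means $X_\omega$, we follow \cite{SH} in bounding the entries away from zero.

\begin{corollary}[\textbf{Minimax rate for Poisson observations}]\label{cor:Poi}
Let $0<x_0<b\le a$ and $k\ge2n_2$, and let $\cX'$ consist of the members of $\cX_b$ whose entries are all at least $x_0$. Then $\cR^*(\cX')$ is of order $\min\{1,d/m\}$, with constants depending only on $x_0$ and $b$.
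\end{corollary}

The range $k\ge2n_2$ is the one in which \cite{SH} identifies the rate up to a logarithm.

\section{Conclusion}\label{sec:concl}
We have determined the Gaussian minimax risk of sparse factor matrix completion up to absolute constants, both without a constraint on the entries of the product and with a constraint of the order of the coefficient bound. The lower bounds hold for every noise model covered by the main theorem of \cite{SH}.

Three questions are not settled here. The first is the exact dependence on $b$ when $a\ll b\ll ra$, between our two classes. The second is the rate for Laplace and Poisson noise outside the stated ranges. The third is whether the rates can be attained in polynomial time; our estimators, like those analyzed in \cite{SJHG,KLTZ}, are not computationally efficient.

\appendices
\section{Proofs of the Lower Bounds}\label{app:lower}
All the lower bounds come from one lemma. Part (a) is a standard testing argument \cite{Tsy}. Part (b) uses unobserved blocks, an idea that appears in the exact recovery bound of \cite{CT}.

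An \emph{$(M,K,t,h_0)$-family} in $\cF$, where $1\le K\le M$, consists of a matrix $X_0$ and pairwise orthogonal matrices $E_1,\dots,E_M$ with $\|E_l\|_F^2=t$, such that
\[
X_0+h\sum_l\theta_lE_l\in\cF\qquad\text{whenever }0\le h\le h_0,\ \theta\in\{0,1\}^M,\ \|\theta\|_0\le K .
\]
It is a \emph{block family} if $K=M$ and the $E_l$ are indicators of disjoint sets of $t$ locations. Except in the Poisson case we take $X_0=0$.

\begin{lemma}\label{lem:low}
(a) If \eqref{L} holds and $\cF$ has an $(M,K,t,h_0)$-family, then
\[
N\cR^*(\cF)\gtrsim K\min\Big\{th_0^2,\ \frac{\mu^2}{p}\log\frac{eM}{K}\Big\}.
\]
(b) If $\cF$ has an $(M,M,t,h_0)$ block family for each $t\in[t_1]$, then for any noise model
\[
N\cR^*(\cF)\ge\tfrac1{16}(1-p)Mh_0^2\min\{t_1,1/p\}.
\]
\end{lemma}

\begin{proof}
(a) Assume $\mu>0$. Form $K$ disjoint groups of $q=\lfloor M/K\rfloor$ indices, and set
\[
h^2=\min\{h_0^2,\ \mu^2\log(q+1)/(8pt)\}.
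\]
Independently for each group, choose uniformly one of $q+1$ options: $0$, or $hE_l$ with $l$ in the group. Let $X$ be $X_0$ plus the sum of the choices. The loss is at least the sum of the squared norms of the projections of $\hat X-X$ onto the spans of the groups.

Fix a group and condition on the choices in the others. Its options are at squared distances between $th^2$ and $2th^2$. By \eqref{L}, the divergence between the laws of the data under $X$ and $X'$ is at most $p\|X-X'\|_F^2/(2\mu^2)$. For two options this is at most $\frac18\log(q+1)$. Any test therefore errs with probability at least $1/5$, by Fano's inequality if $q\ge2$ and by Pinsker's inequality if $q=1$. Applying this to the test that picks the nearest option shows that the group contributes at least $th^2/20$ to the Bayes risk. Sum over the groups and use $\log(q+1)\ge\frac13\log(eM/K)$.

(b) Take $h=h_0$ and $\theta$ uniform. With probability $(1-p)^t$, block $l$ is not sampled. The posterior of $\theta_l$ is then uniform, so the conditional expected loss on the block is at least $th_0^2/4$. Choose $t=t_1\wedge\lceil1/(2p)\rceil$. Then $t\ge\frac12\min\{t_1,1/p\}$ and $(1-p)^t\ge(1-p)(1-p(t-1))\ge(1-p)/2$.
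\end{proof}

Below, we combine lower bounds by averaging them and using $(\alpha\wedge x)+(\alpha\wedge y)\ge\alpha\wedge(x+y)$.

\subsection{Lower Bound in Theorem \ref{thm:full}}
For $1\le x\le n$, let $t$ be the largest power of two not exceeding $x$. Placing $\lfloor n/t\rfloor$ Hadamard matrices of order $t$ along a diagonal gives more than $n/2$ orthogonal vectors in $\{0,\pm1\}^n$, each with $t>x/2$ nonzero entries.

Fix an integer $1\le u\le\lceil r/2\rceil$ and put $\rho=\lfloor\lceil r/2\rceil/u\rfloor\ge r/(4u)$. When $n\ge r$, the construction supplies $\rho$ such vectors $v_1,\dots,v_\rho$. We repeat each of them $u$ times in one factor, which trades dimension for amplitude.

\emph{Unknown coefficients.} Take $x=n=n_1$. Let the columns of $D$ be $u$ copies of each $v_l$, padded with zeros. A term $hv_l\mathbf e_j^T$ with $h\le ua$ is produced by $u$ coefficients equal to $h/u$. Hence the matrices $v_l\mathbf e_j^T$ form a family with
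\[
M=\rho n_2,\qquad K=M\wedge\lfloor k/u\rfloor,\qquad t>n_1/2,\qquad h_0=ua .
\]
Here $K\ge k/(4u)$ and $M/K\ge1\vee\frac{rn_2}{4k}$. By Lemma \ref{lem:low}(a),
\[
N\cR^*(\cX)\gtrsim\min\Big\{n_1ka^2u,\ \frac{\mu^2k}{pu}\log\frac{ern_2}k\Big\}.
\]

\emph{Unknown dictionary.} Take $n=n_2$ and $x=k/r$. Let the rows of $A$ be $u$ copies of each $av_l^T$, padded with zeros, so that $\|A\|_0\le rt\le k$. Giving $D$ entries in $\{0,h/(ua)\}$ shows that the matrices $\mathbf e_iv_l^T$ form a family with $M=K=n_1\rho$, $t>k/(2r)$ and $h_0=ua$. Thus
\[
N\cR^*(\cX)\gtrsim\min\Big\{n_1ka^2u,\ \frac{\mu^2n_1r}{pu}\Big\}.
\]

Together these give $N\cR^*(\cX)\gtrsim\min\{\alpha u,\beta/u\}$, where $\alpha=n_1ka^2$ and $\beta=\mu^2d/p$. Choose $u$ within a factor of two of the point of $[1,r]$ nearest to $\sqrt{\beta/\alpha}$. We obtain
\[
N\cR^*(\cX)\gtrsim\min\{\alpha r,\sqrt{\alpha\beta},\beta\}=N\Phi(\mu).
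\]

\emph{Missing entries.} Let $n'=\lfloor k/r\rfloor\in[n_2]$. Using $r$ equal columns in $D$ and $r$ equal rows in $A$, we see that $\cX$ contains $hxy^T$ whenever $0\le h\le ra$, the vectors $x,y$ are binary, and $y$ is supported on $[n']$. Fixing $x$ to have $t$ ones and varying $y$ gives block families with $(M,t_1)=(n',n_1)$. Fixing $y$ and varying $x$ gives $(M,t_1)=(n_1,n')$. By Lemma \ref{lem:low}(b),
\[
N\cR^*(\cX)\gtrsim(1-p)r^2a^2\min\{n_1n',(n_1+n')/p\}\gtrsim(1-p)N\Psi .
\]
This completes the proof. \hfill$\blacksquare$

\subsection{Lower Bound in Theorem \ref{thm:bdd}}
We use three constructions, each with $h_0=b\le a$ and with matrix entries in $\{0,h\}$. Note that $r\le n_0\le k\le rn_0$.

\emph{Unknown dictionary.} For $t\le t_1=\lfloor n_0/r\rfloor$, take $r$ disjoint sets of $t$ columns. Let the rows of $A$ be $b$ times their indicators, and let $D$ have entries in $\{0,h/b\}$. This gives block families with $M=n_1r$ and $Mt_1\ge n_1n_0/2$.

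\emph{Unknown supports.} Put $s=\lfloor k/n_0\rfloor\in[r]$ and $q=\lfloor\log_2(1+r/s)\rfloor\ge1$, so that
\[
sq\le s(2^q-1)\le r\le n_1 .
\]
For $t\le t_1=\lfloor n_1/(sq)\rfloor$, take $sq$ disjoint sets of $t$ rows and arrange them in $s$ bundles of $q$ sets. For each bundle, make the indicator of every nonempty union of its sets a column of $D$. The indicator of any union of the $sq$ sets is then a sum of at most $s$ columns of $D$. Since $sn_0\le k$, we may choose such a union freely in each of the first $n_0$ columns of the product. This gives block families with
\[
M=sqn_0\gtrsim k\log(ern_0/k),\qquad Mt_1\ge n_1n_0/2 .
\]

Apply both parts of Lemma \ref{lem:low} to these two constructions, with $t=t_1$ in part (a). The result is
\begin{equation}\label{eq:d0}
N\cR^*(\cX_b)\gtrsim\min\{n_1n_0b^2,\ \mu^2d_0/p\}+(1-p)b^2\min\{n_1n_0,\ d_0/p\}.
\end{equation}
This is the claim when $k\ge n_2$.

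\emph{Unknown nonzero columns.} If $k<n_2$, the matrices $\mathbf 1\mathbf e_j^T$ form an $(n_2,k,n_1,b)$-family. Hence
\[
N\cR^*(\cX_b)\gtrsim\min\{n_1n_0b^2,\ (\mu^2/p)\,k\log(en_2/k)\}.
\]
Since $d=d_0+k\log(n_2/k)$, combining this with \eqref{eq:d0} completes the proof. \hfill$\blacksquare$

\section{Proofs of the Upper Bounds}\label{app:upper}
We first reduce completion to two separate tasks: denoising the sampled entries, and extrapolating from exact samples of a nearby matrix. We then prove two estimates for polynomial models and solve each task. Every minimization below is of a continuous function over a compact set, and minimizers are chosen measurably.

\subsection{Separating Noise from Missing Entries}
\begin{lemma}\label{lem:red}
Suppose that the following two procedures exist for a class $\cF$.
\begin{itemize}
\item A \emph{denoiser} maps a set $\Omega$ and the observations on it to a matrix $\hat X^\Omega$. When $\Omega$ is a Bernoulli$(p/4)$ sample, $\EE\|\hat X^\Omega-X\|_\Omega^2\le(p/4)N\phi$ for all $X\in\cF$.
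\item An \emph{extrapolator} receives $\Lambda\sim\mathrm{Poisson}(m/4)$ independent uniform locations $\omega_1,\dots,\omega_\Lambda$ and the values there of a fixed matrix $Z$. Its output $V$ satisfies $\EE\|V-X\|_F^2\le C_0\|Z-X\|_F^2+N\psi$ for all $Z$ and all $X\in\cF$.
\end{itemize}
Then $\cR^*(\cF)\le(1+2C_0)\phi+2(1-p)\psi$.
\end{lemma}

\begin{proof}
Regard $Y_\omega$ as drawn at every location but revealed only on $\cS$. Consider three sets, independent of each other and of $Y$. The set $\Omega_0$ is Bernoulli$(p/4)$. The set $\Omega_1=\{\omega_1,\dots,\omega_\Lambda\}$ is Bernoulli$(1-e^{-p/4})$. The set $\Omega_2$ is Bernoulli$(p_2)$, where
\[
1-p_2=\frac{1-p}{(1-p/4)e^{-p/4}}\le\frac{1-p}{1-p/2}\le\min\{1,2(1-p)\}.
\]
Their union is Bernoulli$(p)$. The conditional law of these auxiliary variables given their union does not depend on $X$ or $Y$. An estimator can therefore generate them from $\cS$, and we may assume that $\cS=\Omega_0\cup\Omega_1\cup\Omega_2$.

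Define a matrix $Z$ at \emph{all} locations by
\[
Z_\omega=\big(\hat X^{\Omega_0\cup\{\omega\}}\big)_\omega .
\]
The entry $Z_\omega$ can be computed from the data whenever $\omega\in\cS$. The law of $\Omega_0\cup\{\omega\}$ is the law of $\Omega_0$ given $\omega\in\Omega_0$, so
\[
\EE\|Z-X\|_F^2=\frac4p\,\EE\|\hat X^{\Omega_0}-X\|_{\Omega_0}^2\le N\phi .
\]
The matrix $Z$ is independent of $\Lambda$ and of the $\omega_t$. Running the extrapolator on $Z$ thus gives $\EE\|V-X\|_F^2\le N(C_0\phi+\psi)$.

Output $Z_\omega$ for $\omega\in\cS$ and $V_\omega$ otherwise. A location outside $\cS$ is outside $\Omega_2$, and $V$ is independent of $\Omega_2$. The expected loss is therefore at most $N\phi+(1-p_2)N(C_0\phi+\psi)$. By Jensen's inequality, averaging the output over the auxiliary variables does not increase it.
\end{proof}

\subsection{Two Estimates for Polynomial Models}
Say that $\cH\subseteq\RR^n$ has \emph{complexity at most} $\chi$ if it is covered by the images of $J$ polynomial maps $\RR^q\to\RR^n$ of degree at most four, where $q\ge1$ and $q+\log J\le\chi$. Deleting or repeating coordinates preserves this property. A set of $J$ points has complexity at most $1+\log J$.

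Once a set of $k$ positions containing the support of $A$ is fixed, $DA$ is quadratic in $n_1r+k$ variables. There are $\binom{rn_2}{k}\le(ern_2/k)^k$ such sets. So for fixed $X$, both $\cX-X$ and the set of entrywise squares of its members have complexity at most $2d$. For the members of $\cX$ that vanish outside $n_0$ prescribed columns, we may take $A$ to vanish there too, and the bound becomes $2d_0$.

\begin{lemma}\label{lem:poly}
Let $\cH\subseteq\RR^n$ have complexity at most $\chi$, and let $\xi$ have independent $\nu$-sub-Gaussian coordinates. Then
\[
W=\sup_{h\in\cH\setminus\{0\}}\frac{|\langle\xi,h\rangle|}{\|h\|_2}\qquad\text{satisfies}\qquad\EE W^2\lesssim\nu^2\chi ,
\]
where an empty supremum is zero.
\end{lemma}

The proof applies Dudley's random sampling argument for packing numbers \cite{Dud} to random hyperplanes. It uses Warren's theorem \cite{War}: if $\ell\ge q$, then $\ell$ real polynomials of degree at most $\delta$ in $q$ variables realize at most $(4e\delta\ell/q)^q$ sign vectors in $\{\pm1\}^\ell$. Warren's theorem was applied to low-rank prediction in \cite{SAJ}.

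\begin{proof}
Fix one of the maps $f$, and let $U=\{f(\theta)/\|f(\theta)\|_2:f(\theta)\ne0\}$. Let $P\subseteq U$ be nonempty and $\epsilon$-separated, with $0<\epsilon\le2$. A hyperplane with a standard Gaussian normal separates two unit vectors with probability equal to their angle divided by $\pi$. For two points of $P$ this is at least $\epsilon/\pi$.

Take $\ell=q+\lceil2\pi\epsilon^{-1}\log|P|\rceil$ independent normals $z_1,\dots,z_\ell$. Since $\binom{|P|}2e^{-\ell\epsilon/\pi}<1$, there is a realization in which the points of $P$ have distinct sign vectors with no zero entries. These are sign vectors of the polynomials $\theta\mapsto\langle z_t,f(\theta)\rangle$, because normalization does not change signs. With $y=|P|^{1/q}$, Warren's theorem gives
\[
y\le16e\,\ell/q\le16e\,(2+2\pi\epsilon^{-1}\log y)\le C\epsilon^{-1}\sqrt y .
\]
Hence $|P|\le(C/\epsilon)^{2q}$, and the entropy integral of $U\cup\{0\}$ is at most $C\sqrt q$. The tail form of Dudley's inequality \cite[Theorem 8.1.6]{Ver} now gives
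\[
\Pr\Big\{\sup_{h\in U}|\langle\xi,h\rangle|>C\nu(\sqrt q+x)\Big\}\le2e^{-x^2}\qquad(x\ge0).
\]
A union bound over the $J$ maps yields $\Pr\{W>C\nu(\sqrt q+\sqrt{\log J}+x)\}\le2e^{-x^2}$. Integrating proves the claim.
\end{proof}

The next lemma uses the offset symmetrization of \cite{LRS}.

\begin{lemma}\label{lem:iso}
Let $\cH$ be a set of matrices with entries in $[-2b,2b]$, whose entrywise squares form a set of complexity at most $\chi$. For independent uniform locations $\omega_1,\dots,\omega_\ell$,
\[
\EE\sup_{H\in\cH}\Big(\|H\|_F^2-\frac{2N}\ell\sum_{t=1}^\ell H_{\omega_t}^2\Big)\lesssim\frac{Nb^2\chi}\ell .
\]
\end{lemma}

\begin{proof}
Write $x_t=H_{\omega_t}^2$, and define $x_t'$ in the same way from an independent copy of the locations. Let $\varepsilon_t$ be independent uniform signs. By Jensen's inequality and the exchangeability of each pair of locations, $\ell/N$ times the left side is at most
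\[
\EE\sup_H\sum_t(x_t'-2x_t)
=\EE\sup_H\sum_t\Big(\tfrac32\varepsilon_t(x_t'-x_t)-\tfrac12(x_t'+x_t)\Big)
\le\EE\sup_H\sum_t(3\varepsilon_tx_t-x_t).
\]
Condition on the locations and apply Lemma \ref{lem:poly} to the vectors $(x_t)$. Since $0\le x_t\le4b^2$, we have $\sum_t\varepsilon_tx_t\le2bW(\sum_tx_t)^{1/2}$, where $\EE W^2\lesssim\chi$. The last supremum is therefore at most $9b^2W^2$.
\end{proof}

\subsection{Denoising}
Let $\cF$ be $\cX$ or a compact subset of $\cX_b$. If column $j$ of $A$ has $s_j\le r$ nonzeros, then $\|DA\|_F^2\le n_1a^2\sum_js_j^2$. Also, $DA$ has at most $n_0$ nonzero columns. Hence
\begin{equation}\label{eq:triv}
\|X\|_F^2\le N\,\frac{a^2rk}{n_2}\quad(X\in\cX),\qquad\qquad\|X\|_F^2\le N\Delta b^2\quad(X\in\cX_b).
\end{equation}
So the zero denoiser achieves the first terms of $\Phi$ and $\Phi_b$.

For the other terms, let $\Gamma$ be an antiderivative of $g$. Given a compact $\cG\subseteq\cF$, let $\hat X=\hat X^\Omega$ minimize
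\[
\sum_{\omega\in\Omega}\big(\Gamma(X'_\omega)-T(Y_\omega)X'_\omega\big)\qquad\text{over }X'\in\cG .
\]
By \eqref{U}, the quantity $\Gamma(y)-\Gamma(x)-g(x)(y-x)$ lies between $(y-x)^2/2$ and $\kappa(y-x)^2/2$. Put $\xi_\omega=T(Y_\omega)-g(X_\omega)$. Comparison with a fixed $\bar X\in\cG$ gives
\[
\|\hat X-X\|_\Omega^2\le\kappa\|\bar X-X\|_\Omega^2+2\sum_{\omega\in\Omega}\xi_\omega(\hat X-\bar X)_\omega .
\]
The last term is at most $2W(\|\hat X-X\|_\Omega+\|\bar X-X\|_\Omega)$, where $W$ is the variable of Lemma \ref{lem:poly} for the restriction of $\cG-\bar X$ to $\Omega$. Rearranging,
\begin{equation}\label{eq:oracle}
\|\hat X-X\|_\Omega^2\le4\kappa\|\bar X-X\|_\Omega^2+6W^2 .
\end{equation}
Taking $\cG=\cF$ and $\bar X=X$ gives $\phi\lesssim\nu^2d/m$. Thus $\phi\lesssim\Phi_b(\nu)$ is achievable in the setting of Theorem \ref{thm:bdd}.

For the middle term of $\Phi$ we bound the Gaussian width. If $G$ is a standard Gaussian matrix, we claim that
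\begin{equation}\label{eq:width}
\gamma:=\EE\sup_{X\in\cX}\langle G,X\rangle\lesssim a\sqrt{n_1kd}.
\end{equation}
Let $H(j)=n_1+j\log(en_2/j)$, with $H(0)=n_1$. This function is increasing and concave on $[0,n_2]$, and $H(j)\ge j$. There are at most $e^{2H(j)}$ pairs $u\in\{\pm1\}^{n_1}$, $v\in\{0,\pm1\}^{n_2}$ with $\|v\|_0=j$. For each of them, $u^TGv$ has variance $n_1j$. Let $Q$ be the maximum of $u^TGv/\sqrt{n_1jH(j)}$ over all $j\ge1$ and all these pairs. For $y\ge3$,
\[
\Pr(Q>y)\le\sum_{j\ge1}e^{-(y^2/2-2)j},
\]
so $\EE Q\le C$. By bilinearity, the supremum in \eqref{eq:width} is attained with $D$ having entries $\pm1$ and $A$ having entries in $\{0,\pm a\}$. If row $l$ of $A$ has $k_l$ nonzeros, the Cauchy--Schwarz inequality and concavity give
\[
\langle G,DA\rangle\le aQ\sum_{l=1}^r\sqrt{n_1k_lH(k_l)}\le aQ\sqrt{n_1k\cdot rH(k/r)}=aQ\sqrt{n_1kd}.
\]
This proves \eqref{eq:width}.

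Now let $\cG$ be a maximal $\epsilon$-separated subset of $\cX$ in Frobenius norm, and choose $\bar X\in\cG$ within $\epsilon$ of $X$. Sudakov's inequality \cite[Theorem 7.4.1]{Ver} states that $\epsilon\sqrt{\log|\cG|}\lesssim\gamma$. By Lemma \ref{lem:poly}, $\EE W^2\lesssim\nu^2\log|\cG|$; note that $W=0$ if $|\cG|=1$. Hence \eqref{eq:oracle} gives
\[
N\phi\lesssim\kappa\epsilon^2+\frac{\nu^2\gamma^2}{p\epsilon^2}.
\]
For $\nu>0$, optimizing $\epsilon$ yields $\phi\lesssim\sqrt\kappa\,\nu a\sqrt{kd/(n_2m)}$. For $\nu=0$ we already have $\phi=0$. The best of the three denoisers therefore achieves $\phi\lesssim\Phi(\sqrt\kappa\,\nu)$ on $\cX$.

\subsection{Extrapolation}
By Lemma \ref{lem:red}, it remains to find extrapolators with $C_0\le C$, and with $\psi\lesssim\Psi$ on $\cX$ and $\psi\lesssim\Psi_b$ on $\cX_b$. By \eqref{eq:triv}, the output $V=0$ achieves the first term in each minimum.

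For the second terms, put $\ell=\lfloor m/16\rfloor$, and output $0$ if $m<16$ or $\Lambda<2\ell$. By Chebyshev's inequality this has probability at most $16/m$. Its cost is at most $16\|X\|_F^2/m$, which by \eqref{eq:triv} is at most $16N$ times the second term. We may thus assume that $2\ell$ independent uniform locations are available, with $\ell\ge m/32$.

\emph{The class $\cX$.} We run the exponentiated gradient algorithm \cite{KW} over rank-one sign matrices and average its iterates. Mixtures of such matrices were used to study the max-norm in \cite{SS}.

Let $R=ra$, and let $w_1$ be the uniform law on pairs $(u,v)\in\{\pm1\}^{n_1}\times\{\pm1\}^{n_2}$. For $t\in[\ell]$ define
\[
V_t=R\,\EE_{w_t}[uv^T],\qquad\lambda_t=\frac{(Z-V_t)_{\omega_t}}{R^2},\qquad
w_{t+1}(u,v)\propto w_t(u,v)\exp\big(\lambda_tR\,(uv^T)_{\omega_t}\big).
\]
The output is $V=\ell^{-1}\sum_tV_t$.

For the analysis, let $X=DA\in\cX$ and define a law $w^*$ as follows. Draw $l$ uniformly from $[r]$, and then draw independent signs $u_i$ and $v_j$ with means $D_{il}$ and $A_{lj}/a$. Then $R\,\EE_{w^*}[uv^T]=X$. Given $l$, each sign has divergence at most $\log2$ from a uniform sign, and $v_j$ is exactly uniform when $A_{lj}=0$. By convexity,
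\[
\KL(w^*,w_1)\le n_1+k/r .
\]
Hoeffding's lemma gives
\begin{align*}
\KL(w^*,w_t)-\KL(w^*,w_{t+1})
&=\lambda_tX_{\omega_t}-\log\EE_{w_t}\exp\big(\lambda_tR\,(uv^T)_{\omega_t}\big)\\
&\ge\lambda_t(X-V_t)_{\omega_t}-\frac{\lambda_t^2R^2}2
=\frac{(X-V_t)_{\omega_t}^2-(Z-X)_{\omega_t}^2}{2R^2}.
\end{align*}
Sum over $t$ and take expectations, noting that $\omega_t$ is independent of $V_t$. By Jensen's inequality,
\[
\EE\|V-X\|_F^2\le\|Z-X\|_F^2+\frac{2N}{\ell}\,a^2r(n_1r+k).
\]
This completes the proof of Theorem \ref{thm:full}. \hfill$\blacksquare$

\emph{The class $\cX_b$.} We first select $n_0$ columns and then fit on those columns only. This is what gives $d_0$ in place of $d$. Let
\[
\|H\|_{(1)}^2=\frac N\ell\sum_{t=1}^{\ell}H_{\omega_t}^2,\qquad\|H\|_{(2)}^2=\frac N\ell\sum_{t=\ell+1}^{2\ell}H_{\omega_t}^2 .
\]
Let $V'$ be a member of $\cX_b$ nearest to $Z$ in $\|\cdot\|_{(1)}$, and let $\cJ$ be a set of $n_0$ columns that contains the nonzero columns of $V'$. Among the members of $\cX_b$ that vanish outside $\cJ$, let the output $V$ be one nearest to $Z$ in $\|\cdot\|_{(2)}$.

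Fix $X\in\cX_b$, and obtain $X'\in\cX_b$ from $X$ by setting the columns outside $\cJ$ to zero. The matrix $X-X'$ vanishes on $\cJ$ and equals $X-V'$ elsewhere, so
\[
\|X-X'\|_{(1)}\le\|X-V'\|_{(1)}\le2\|Z-X\|_{(1)}.
\]
Since $X$ has at most $n_0$ nonzero columns, $X-X'$ lies in a fixed set of at most $2^{n_0}$ matrices. Lemma \ref{lem:iso} gives
\[
\EE\|X-X'\|_F^2\le8\|Z-X\|_F^2+CNb^2n_0/\ell .
\]
Now condition on the first $\ell$ locations, which fixes $\cJ$ and $X'$. The matrix $X'$ is a candidate in the second fit, so $\|V-X'\|_{(2)}\le2\|Z-X'\|_{(2)}$. Lemma \ref{lem:iso} with $\chi=2d_0$ gives
\[
\EE\big[\|V-X'\|_F^2\,\big|\,\omega_1,\dots,\omega_\ell\big]\le8\|Z-X'\|_F^2+CNb^2d_0/\ell .
\]
By the triangle inequality and $n_0\le d_0$,
\[
\EE\|V-X\|_F^2\lesssim\|Z-X\|_F^2+Nb^2d_0/m .
\]
This completes the proof of Theorem \ref{thm:bdd}. \hfill$\blacksquare$

\section{Proofs of the Corollaries}\label{app:cor}
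\subsection{Proof of Corollary \ref{cor:G}}
Conditions \eqref{L} and \eqref{U} hold with $\mu=\nu=\sigma$, $T(y)=y$ and $\kappa=1$. For \eqref{eq:clean}, note that $\Delta=1$ and $d_0=d$ when $k\ge n_2$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:Lap}}
With $z=\tau|x-y|$, the divergence is $z-1+e^{-z}\le z^2/2$. So \eqref{L} holds with $\mu=1/\tau$, as in \cite{SH}. Let $T(y)$ be twice the projection of $y$ onto $[-b-1/\tau,\,b+1/\tau]$. For $|x|\le b$,
\[
g'(x)=2\,\PP_x(|Y|<b+1/\tau)\in[2(1-e^{-1}),\,2].
\]
Thus \eqref{U} holds with $\kappa=2$ and $\nu=2(b+1/\tau)$. Since $\nu\ge b$, we have $\Psi_b\le\Phi_b(\nu)$, and the upper bound follows. It is matched by $\Phi_b(1/\tau)$ if $b\tau\le1$, and by $\Phi_b(1/\tau)+\Psi_b/2$ if $k\ge n_2$ and $p\le1/2$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:bit}}
Bounding $\KL$ by the chi-squared divergence gives
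\[
\KL(\PP_x,\PP_y)\le\frac{(F(x)-F(y))^2}{F(y)(1-F(y))}\le\frac{f_+^2}{v}(x-y)^2 .
\]
So \eqref{L} holds with $\mu^2=v/(2f_+^2)$. The statistic $T(y)=y/f_-$ satisfies \eqref{U} with $\kappa=f_+/f_-$ and $\nu=1/(2f_-)$. Since $2bf_-\le1$, we again have $\nu\ge b$ and $\Psi_b\le\Phi_b(\nu)$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:Poi}}
Let $T(y)=e^b$ for $y\ge1$, and $T(0)=0$. On $I=[x_0,b]$ we have $g'(x)=e^{b-x}$, so \eqref{U} holds with $\kappa=e^b$ and $\nu=e^b/2$. Theorem \ref{thm:bdd} with $\cF=\cX'$ gives the upper bound.

For the lower bound, $\KL(\PP_x,\PP_y)\le(x-y)^2/y$, so \eqref{L} holds with $\mu^2=x_0/2$. The matrix $X_0=x_0\mathbf 1\mathbf 1^T$ uses one dictionary column and $n_2$ coefficients. Since $2n_2\le k\le rn_2$, the pair $(r-1,k-n_2)$ satisfies \eqref{eq:range}, and $k-n_2\ge n_2$. Build the two block constructions leading to \eqref{eq:d0} for this pair, with $h_0=b-x_0$, and add $X_0$. The resulting families lie in $\cX'$. Finally,
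\[
r-1\ge\frac r2,\qquad k-n_2\ge\frac k2,\qquad\frac{r-1}{k-n_2}\ge\frac rk ,
\]
so the effective dimension of the new pair is at least $d/2$. Lemma \ref{lem:low}(a) gives the claim. \hfill$\blacksquare$

\end{document}
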